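\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newenvironment{restated}[1]{\par\medskip\noindent\textbf{#1.}\itshape}{\par\medskip}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Lor}{\mathrm{Lor}}
\newcommand{\Vac}{\mathrm{Vac}}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\Tr}{\mathrm{Tr}}
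\newcommand{\cat}{{}^\frown}

\title{The length of the causal ladder\\ and the complexity of stable causality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Taking topological and transitive closures of the causal relation of a spacetime
in turn, and requiring antisymmetry at each stage, gives a ladder of causality
conditions that leads up to stable causality. We determine its length. It is
$\omega_1$, and every step is strict, already for Ricci-flat metrics on $\R^4$.

We also show that the stably causal metrics on $\R^n$ form a complete analytic,
hence non-Borel, set when $n\geq 3$, and that the same holds among Ricci-flat
metrics when $n\geq 4$. Both bounds on the dimension are sharp. As a consequence,
time functions cannot be chosen in a Borel way.
\end{abstract}

\section{Introduction}

How many causality conditions does a spacetime have to pass before we know that
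it has a global time? We show that no countable part of the usual hierarchy is
enough, and that no Borel criterion of any kind can replace it.

A spacetime is stably causal if its light cones can be widened without creating
closed causal curves. Hawking \cite{Hawking} showed that such a spacetime has a
time function, and the converse also holds. Excluding closed or almost closed
causal curves is not sufficient. Carter \cite{Carter} found an infinite sequence
of intermediate conditions, which Penrose \cite{Penrose} simplified. Roughly, they
forbid cycles made of two, three, or more causal curves, each ending arbitrarily
close to the start of the next.

Behind this phenomenon is the fact that the causal relation $J$ is transitive but
need not be closed, while $\overline J$ is closed but need not be transitive.
Sorkin and Woolgar \cite{SW} introduced the smallest closed and transitive relation
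$K^+$ containing $J$, and studied it by transfinite induction. Minguzzi
\cite{MinK} proved that $K^+$ is antisymmetric exactly when the spacetime is stably
causal, settling a question that goes back to Seifert \cite{Seifert}. The stages of
the induction are
\[
K_0=\overline J,\qquad
K_\alpha=\overline{\textstyle\bigcup_{\beta<\alpha}K_\beta^{\rm tr}}\quad(\alpha>0),
\]
where $R^{\rm tr}$ is the transitive closure of $R$. Forbidding cycles at each
stage gives a ladder of conditions, which is described in \cite{MinLines}. Its
lowest levels are well understood. The relation $K_0$ is Woodhouse's $A^+$
\cite{Woodhouse}. Minguzzi \cite{MinI} showed that the absence of all cycles in
$K_0$, known as $A^\infty$-causality, is weaker than the antisymmetry of $K^+$. In
\cite{MinLines} he placed compact stable causality between $A^\infty$-causality and
the antisymmetry of $K_1$. As far as we know, no two levels beyond $K_1$ have been
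separated, and it has remained open whether the iteration always stops at some
fixed stage, even a finite one.

Say that a spacetime has \emph{type} $(\alpha,m)$ if $K_\alpha$ is the first stage
that contains a cycle and its shortest cycle has length $m\ge2$. Every spacetime
that is not stably causal has a type, with $\alpha$ countable. Our first result is
that all types occur inside any spacetime with a causality violation. Let $\SC(N)$
be the family of open subsets of $N$ whose components are stably causal.

\begin{restated}{Theorem \ref{thm:regions}}
Let $N$ be a spacetime with a closed causal curve. For every countable ordinal
$\alpha$ and every $m\geq2$, some connected open subset of $N$ has type
$(\alpha,m)$. Moreover, $\SC(N)$ is complete analytic.
\end{restated}

Thus the ladder has length $\omega_1$ in every dimension, and each of its
conditions is strictly stronger than all the earlier ones together. The induction
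can also be arbitrarily long when there is a time function.

\begin{restated}{Corollary \ref{cor:minkowski}}
For every $n\geq2$ and every countable ordinal $\alpha$, there is a connected open
subset of $n$-dimensional Minkowski spacetime in which $K_\alpha\neq K^+$.
\end{restated}

These open sets have complicated topology, and one might hope that the ladder
becomes short for vacuum solutions on a contractible manifold. Our main result
shows that it does not. Let $\Lor(\R^n)$ be the Polish space of smooth Lorentzian
metrics on $\R^n$, and let $\Vac(\R^n)$ be the closed subspace of Ricci-flat ones.

\begin{restated}{Theorem \ref{thm:main}}
Let $\cX=\Lor(\R^n)$ with $n\geq3$, or $\cX=\Vac(\R^n)$ with $n\geq4$. For every
countable ordinal $\alpha$ and every $m\geq2$, some metric in $\cX$ has type
$(\alpha,m)$. Moreover, the stably causal metrics form a complete analytic subset
of $\cX$.
\end{restated}

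In lower dimensions all these metrics are stably causal
(Proposition~\ref{prop:low}). The theorem also rules out any explicit formula that
produces a time function whenever there is one.

\begin{restated}{Corollary \ref{cor:time}}
Let $\cX$ be as in Theorem~\ref{thm:main}. There is no Borel map
$F:\cX\to C(\R^n)$ such that $F(g)$ is a time function for $g$ whenever $g$ is
stably causal.
\end{restated}

The proofs use obstacles that we call gates. A gate is a pair of staggered walls
across a null geodesic, a variant of the staggered slits in the classical examples
\cite[Section 6.4]{HE}, \cite[Figure 2]{SW}. Each wall is pierced by infinitely
many corridors, and the corridors contain smaller gates, arranged according to a
tree. The stage at which a gate can be passed is exactly the rank of the tree.
Transfinite alternations of the two closures are classical in dynamics
\cite{Auslander}. The technique of coding a complete coanalytic set into such an
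alternation has been used for entropy pairs by Westrick \cite{Westrick} and by
Darji and Garc\'ia-Ramos \cite{DGR}.

Section~\ref{sec:prelim} collects the background on causality and on descriptive
set theory. Section~\ref{sec:collapse} treats situations in which there are no
cycles. In Section~\ref{sec:regions} we build the gates and prove
Theorem~\ref{thm:regions}. In Section~\ref{sec:vacuum} we move the construction to
$\R^n$ and prove the main result. Section~\ref{sec:questions} lists some questions.

\section{Preliminaries}\label{sec:prelim}

We write $\N=\{0,1,2,\dots\}$. A \textbf{cycle of length} $\ell\ge2$ in a relation
$R$ is a sequence $p_1,\dots,p_\ell$ of points, not all equal, such that
$(p_i,p_{i+1})\in R$ for all $i$, where $p_{\ell+1}=p_1$. A transitive relation is
antisymmetric if and only if it has no cycles.

\subsection{Causality theory}

General references are \cite{BEE,HE,MinReview}. A \textbf{spacetime} is a
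connected, time-oriented, smooth Lorentzian manifold of dimension $n\geq2$ and
signature $(-,+,\dots,+)$. Causal vectors are nonzero. Causal curves are piecewise
smooth and future-directed. A \textbf{time function} is a continuous function that
increases strictly along causal curves. A smooth function $f$, with values in $\R$
or $\R/\Z$, is \textbf{temporal} if $df$ is positive on future-directed causal
vectors. Temporal functions are real-valued unless we say otherwise.

Let $M$ be an open subset of a spacetime, not necessarily connected. Let $J(M)$ be
the set of pairs $(p,q)\in M^2$ such that $p=q$ or some causal curve in $M$ runs
from $p$ to $q$. Define recursively
\[
S_\alpha(M)=J(M)\cup\bigcup_{\beta<\alpha}K_\beta(M)^{\rm tr},
\qquad K_\alpha(M)=\overline{S_\alpha(M)},
\]
with closures taken in $M^2$. Each $S_\alpha(M)$ is transitive, being the union of
a chain of transitive relations. The closed sets $K_\alpha(M)$ increase and $M^2$
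is second countable, so they stabilize at a countable ordinal. Their final value is
$K^+(M)$, the smallest closed and transitive relation containing $J(M)$.

By induction, $M'\subseteq M$ implies $K_\alpha(M')\subseteq K_\alpha(M)$, and
$K_\alpha(M)$ is the union of the relations $K_\alpha(M')$ over the components $M'$
of $M$.

\begin{theorem}[\cite{Hawking,BS,MinK}]\label{thm:stable}
For a spacetime $M$ the following are equivalent: $M$ is stably causal; $M$ has a
time function; $M$ has a temporal function; $K^+(M)$ is antisymmetric.
\end{theorem}

\begin{definition}
Let $\alpha<\omega_1$ and $m\geq2$. We say that $M$ is
\textbf{$(\alpha,m)$-causal} if $K_\alpha(M)$ has no cycle of length at most $m$.
If one of these conditions fails, the \textbf{type} of $M$ is the
lexicographically least pair $(\alpha,m)$ for which it fails.
\end{definition}

These conditions get stronger in the lexicographic order. By
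Theorem~\ref{thm:stable}, a spacetime satisfies all of them if and only if it is
stably causal. In a spacetime of type $(\alpha,2)$ with $\alpha\geq1$, the relation
$S_\alpha$ is antisymmetric and $K_\alpha$ is not. In one of type $(\alpha,3)$, the
relation $K_\alpha$ is antisymmetric and $S_{\alpha+1}$ is not.

We will use the following standard construction of an advanced time coordinate.

\begin{lemma}\label{lem:optical}
Let $p_0$ be an interior point of a null geodesic segment $\gamma$. There are a
point $q\in\gamma$ and a smooth function $u$, defined near $p_0$, such that
$-\nabla u$ is future-directed and null, $u$ vanishes on $\gamma$, and every zero
of $u$ lies on a past-directed null geodesic from $q$.
\end{lemma}

\begin{proof}
Work in a convex normal neighborhood of $p_0$. Take $q\in\gamma$ slightly after
$p_0$ and a future-directed timelike curve $\zeta$ with $\zeta(0)=q$. The function
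$\Omega(p,p')=g(\exp_p^{-1}p',\exp_p^{-1}p')$ is symmetric, and its gradient in $p$
is $-2\exp_p^{-1}p'$. Hence $\Omega(p_0,\zeta(x))$ vanishes at $x=0$ and has
negative derivative there. The equation $\Omega(p,\zeta(u(p)))=0$ therefore defines
a smooth function $u$ near $p_0$, whose zero set is a piece of the past light cone
of $q$. Differentiating the equation shows that $-\nabla u(p)$ is a positive
multiple of the future-directed null vector $\exp_p^{-1}\zeta(u(p))$.
\end{proof}

\subsection{Descriptive set theory}

We follow \cite{Kechris}. A subset of a standard Borel space is \textbf{analytic}
if it is a projection of a Borel set, and \textbf{coanalytic} if its complement is
analytic. An analytic set $A$ is \textbf{complete analytic} if every analytic
subset of a Polish space is the preimage of $A$ under a Borel map. Such a set is
not coanalytic, and in particular it is not Borel.

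A \textbf{tree} is a nonempty set $T\subseteq\N^{<\N}$ closed under initial
segments. The trees form a compact metrizable space $\Tr$. For $s\in T$ put
$\rho_T(s)=\infty$ if $s$ lies on an infinite branch of $T$, and otherwise put
\[
\rho_T(s)=\sup\{\rho_T(s\cat k)+1: s\cat k\in T\},
\]
where $\sup\emptyset=0$. We regard $\infty$ as larger than all ordinals and write
$\rho(T)=\rho_T(\emptyset)$. In both cases, for every ordinal $\alpha$,
\begin{equation}\label{eq:rank}
\rho_T(s)>\alpha\ \Longrightarrow\
\text{there is $k$ with $s\cat k\in T$ and $\rho_T(s\cat k)\geq\alpha$.}
\end{equation}
Every countable ordinal equals $\rho(T)$ for some $T$. The set
$\{T\in\Tr:\rho(T)=\infty\}$ of ill-founded trees is complete analytic
\cite[Theorem 27.1]{Kechris}.

We give $\Lor(\R^n)$ the topology of $C^\infty$ convergence on compact sets. It is
a $G_\delta$ subset of a separable Fr\'echet space, so it is Polish. Each of its
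elements has two time orientations, and neither stable causality nor the type
depends on the choice. A time function for $g\in\Lor(\R^n)$ means a time function
for one of the two orientations.

For a spacetime $N$, let $\cO(N)$ be the set of its open subsets, with the
$\sigma$-algebra generated by the sets $\{O:L\subseteq O\}$, $L$ compact. Taking
complements identifies it with the Effros Borel space of $N$, which is standard.
By Theorem~\ref{thm:stable}, $\SC(N)$ consists of the open sets that carry a
temporal function.

\begin{proposition}\label{prop:analytic}
The stably causal metrics form an analytic subset of $\Lor(\R^n)$, and $\SC(N)$ is
an analytic subset of $\cO(N)$.
\end{proposition}

\begin{proof}
The pairs $(g,f)\in\Lor(\R^n)\times C^\infty(\R^n)$ with $g(\nabla f,\nabla f)<0$
everywhere form a $G_\delta$ set. Its projection is the set of stably causal
metrics.

Let $(U_i)$ be a countable base of relatively compact open subsets of $N$. Then
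$O\in\SC(N)$ if and only if there is a sequence $(f_i)$ in $C^\infty(N)$ such that,
whenever $\overline{U_i}\cup\overline{U_j}\subseteq O$, the function $f_i$ is
temporal on $U_i$ and agrees with $f_j$ on $U_i\cap U_j$. This is a Borel condition
on $(O,(f_i))$.
\end{proof}

\section{When there are no cycles}\label{sec:collapse}

We first record why the bounds on the dimension in Theorem~\ref{thm:main} are
needed.

\begin{proposition}\label{prop:low}
Every metric in $\Lor(\R^2)$ or $\Vac(\R^3)$ is stably causal.
\end{proposition}

\begin{proof}
The first case is \cite[Theorem 3.43]{BEE}. A Ricci-flat metric in dimension three
is flat. Since $\R^3$ is simply connected, such a metric has a parallel timelike
one-form. This form is exact, and up to sign its primitive is temporal.
\end{proof}

The next lemma will allow us to change the topology of an example by attaching a
region to its past.

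\begin{lemma}\label{lem:past}
Let $M$ be a spacetime and let $t:M\to\R$ be smooth and temporal on $\{t<0\}$. Let
$\delta>0$ and $M'=\{t>-\delta\}$. Then $K_\alpha(M)$ and $K_\alpha(M')$ have the
same cycles, for every $\alpha$.
\end{lemma}

\begin{proof}
A continuous function that is nondecreasing along causal curves is nondecreasing
along $K^+(M)$, by the minimality of $K^+(M)$. It is therefore constant on each
cycle. One such function is $\min(t,0)$.

Let $t(p)<0$ and $q\neq p$. Choose a smooth $f$ with $f(p)=1$ and with compact
support in $\{t<0\}\setminus\{q\}$. For small $\varepsilon$, the function
$t+\varepsilon f$ is negative and temporal on $\{t<0\}$. So
$\min(t+\varepsilon f,0)$ is also nondecreasing along causal curves, and for
suitable $\varepsilon$ it separates $p$ from $q$. Hence every cycle of
$K_\alpha(M)$ lies in $\{t\geq0\}$.

Since $\min(t,0)$ is nondecreasing, a causal curve or a $K^+(M)$-chain that starts
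in $M'$ stays in $M'$. As $M'$ is open, induction on $\alpha$ gives
$K_\alpha(M)\cap(M'\times M)=K_\alpha(M')$. The lemma follows.
\end{proof}

\section{Complexity of stably causal regions}\label{sec:regions}

In this section we prove Theorem~\ref{thm:regions}. We start with a thin
neighborhood $V$ of a closed causal curve. For each tree $T$ we remove a closed set
from $V$ and obtain an open set $M_T$. We then show that cycles appear in $M_T$ at
stage $\rho(T)$, and that they do not appear earlier.

\begin{definition}
Let $\gamma$ be a simple closed causal curve in a spacetime $N$. A \textbf{tube}
around $\gamma$ consists of a relatively compact open set $V\supseteq\gamma$, a
number $0<a<1/4$, and functions $\theta$ and $u$ with the following properties.
\begin{enumerate}
\item The function $\theta$ is an $\R/\Z$-valued temporal function on a
neighborhood of $\overline V$, and it maps $\gamma$ bijectively onto $\R/\Z$.
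\item The function $u$ is smooth on a neighborhood of the \textbf{band}
$B=\{p\in\overline V:\theta(p)\in[-a,a]\}$, and $-\nabla u$ is future-directed and
null.
\item We have $u=0$ on $\gamma\cap B$.
\end{enumerate}
\end{definition}

On $B$ we regard $\theta$ as real-valued. The function $u$ is nondecreasing along
causal curves, and it has positive derivative along timelike ones. A
\textbf{generator} is an integral curve of $-\nabla u$ in $V\cap\{|\theta|<a\}$,
parametrized by $\theta$. It is a causal curve on which $u$ is constant, and we
call this constant its \textbf{level}. We also parametrize $\gamma$ by $\theta$. A
causal vector orthogonal to a null vector is parallel to it, so $\gamma|_{(-a,a)}$
is a generator of level $0$.

\begin{lemma}\label{lem:tube}
Every spacetime with a closed causal curve contains a tube.
\end{lemma}

\begin{proof}
Using convex neighborhoods, replace the curve by a closed broken causal geodesic
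with short segments, and replace each timelike segment by two null segments. The
resulting periodic curve is locally injective. Restricting it to a shortest
parameter interval whose endpoints have the same image, we get a simple closed
causal curve $\gamma$ made of finitely many null geodesic segments.

Take a temporal function near each corner of $\gamma$. Choose a homeomorphism
$\vartheta:\gamma\to\R/\Z$ that is smooth with positive derivative on each segment
and that agrees, near each corner, with the chosen function plus a constant. Then
$\vartheta$ extends to a temporal function near every point of $\gamma$. At the
corners this holds by construction. Elsewhere we compose any local temporal
function with a suitable increasing diffeomorphism.

Let $\theta=\sum\chi_i\theta_i$, where the $\theta_i$ are finitely many such
extensions and $(\chi_i)$ is a partition of unity. The sum makes sense near
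$\gamma$, where the values of the $\theta_i$ are close to each other. The
$\theta_i$ agree on $\gamma$, so $d\theta=\sum\chi_i\,d\theta_i$ at the points of
$\gamma$. Thus $\theta$ is temporal near $\gamma$.

After adding a constant, $\theta$ vanishes at an interior point $p_0$ of a segment.
Take $u$ from Lemma~\ref{lem:optical}. Since $p_0$ is the only zero of $\theta$ on
$\gamma$, the band lies in the domain of $u$ when $V$ and $a$ are small enough.
\end{proof}

We now fix a tube $(V,a,\theta,u)$ around $\gamma$ and an integer $m\geq2$.

\subsection{Topological construction}

The obstacles are first drawn in the plane with coordinates $(u,\theta)$.

A \textbf{gate} is a tuple $G=(s,c,w,\Lambda)$, where $s\in\N^{<\N}$ is its
\textbf{label}, $c\in\R$, $w>0$, and $\Lambda$ is a nondegenerate compact interval.
Divide $\Lambda$ into five equal closed intervals. Let $\Lambda^+$ be the second
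and $\Lambda^-$ the fourth, so that $\Lambda^+$ comes before $\Lambda^-$. For
$j\in\N$ put
\[
c_j^\pm=c\pm2^{-j-1}w,\qquad w_j=2^{-j-5}w,\qquad
C_j^\pm=(c_j^\pm-w_j,\ c_j^\pm+w_j).
\]
The intervals $C_j^\pm$ are the \textbf{corridors} of $G$. The \textbf{rectangle}
and the \textbf{wall} of $G$ are the compact sets
\[
Q(G)=[c-2w,c+2w]\times\Lambda,\qquad
W(G)=\bigcup_{\pm}\Big([c-2w,c+2w]\setminus\bigcup_jC_j^\pm\Big)\times\Lambda^\pm .
\]
Note that $\{c\}\times\Lambda^\pm\subseteq W(G)$.

Fix pairwise disjoint nondegenerate compact intervals $\Lambda_k^\pm$, $k\in\N$, in
the interior of $\Lambda^\pm$. The \textbf{successors} of $G$ in the corridor
$C_j^\pm$ are the $j$ gates
\[
(s\cat k,\ c_j^\pm,\ w_j,\ \Lambda_k^\pm),\qquad k<j.
\]
The rectangles of the successors of $G$ are pairwise disjoint and lie in
$(c-w,c+w)\times(\Lambda^+\cup\Lambda^-)$. They accumulate only on
$\{c\}\times(\Lambda^+\cup\Lambda^-)$.

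Choose $w_*>\max_B|u|$ and disjoint nondegenerate compact intervals
$\Delta_1<\dots<\Delta_m$ in $(-a,a)$. The \textbf{roots} are the gates
$(\emptyset,0,w_*,\Delta_i)$, $1\le i\le m$. Given a tree $T$, let $\cG_T$ consist
of the roots and of their iterated successors whose labels belong to $T$. Define
\[
Z_T=\overline{\bigcup_{G\in\cG_T}W(G)},\qquad
M_T=V\setminus\{p\in B:(u(p),\theta(p))\in Z_T\}.
\]
The set $M_T$ is open, and it contains every $p\in V$ with
$\theta(p)\notin\bigcup_i\Delta_i$.

\begin{lemma}\label{lem:borel}
For every compact $L\subseteq\R^2$, the set $\{T:L\cap Z_T=\emptyset\}$ is Borel.
In particular, $T\mapsto M_T$ is a Borel map from $\Tr$ to $\cO(N)$.
\end{lemma}

\begin{proof}
The set $L$ misses $Z_T$ if and only if, for some $k\geq1$, no gate in $\cG_T$ has
a wall meeting the $1/k$-neighborhood of $L$. For fixed $k$ this says that certain
labels are not in $T$, which is a closed condition.
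\end{proof}

Next we check that taking the closure does not obstruct the corridors.

\begin{lemma}\label{lem:free}
Let $G=(s,c,w,\Lambda)\in\cG_T$. Let $F(G)$ be the union of $W(G)$ and the
rectangles of the successors of $G$ that belong to $\cG_T$. Then
\[
Z_T\cap\big((c-w,c+w)\times\Lambda\big)\subseteq F(G).
\]
In particular, $Z_T$ misses
$(c-w,c+w)\times(\Lambda\setminus(\Lambda^+\cup\Lambda^-))$.
\end{lemma}

\begin{proof}
The union of $W(G)$ with any family of rectangles of successors of $G$ is closed.
So $F(G)$ is closed, and it contains the walls of $G$ and of its descendants in
$\cG_T$. It is enough to find an open set $U_G\supseteq(c-w,c+w)\times\Lambda$ that
meets no other wall from $\cG_T$.

For a root, take the complement of the rectangles of the other roots. Given $U_G$
and a successor $G'\in\cG_T$, obtain $U_{G'}$ from $U_G$ by removing $W(G)$ and the
rectangles of the other successors of $G$.
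\end{proof}

\subsection{Construction of cycles}

\begin{lemma}\label{lem:pass}
Let $G=(s,c,w,\Lambda)\in\cG_T$ and suppose that $\alpha=\rho_T(s)<\infty$. Write
$\Lambda=[x_0,x_2]$ and let $x_1$ be its midpoint.
\begin{enumerate}
\item[(a)] If $\mu:[x_0,x_1]\to V$ is a generator of level $c_j^+$, then
$(\mu(x_0),\mu(x_1))\in S_\alpha(M_T)$. If $\mu:[x_1,x_2]\to V$ is a generator of
level $c_j^-$, then $(\mu(x_1),\mu(x_2))\in S_\alpha(M_T)$.
\item[(b)] If $\lambda:\Lambda\to V$ is a generator of level $c$, then
$(\lambda(x_0),\lambda(x_1))$ and $(\lambda(x_1),\lambda(x_2))$ belong to
$K_\alpha(M_T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We argue by induction on $\alpha$. The two signs are symmetric, so we treat $+$.

(a) Consider the finitely many intervals $\Lambda_k^+$ with $k<j$ and
$s\cat k\in T$. By Lemma~\ref{lem:free}, applied to $G$ and to its successors,
$\mu(x)\in M_T$ unless $x$ is interior to one of them. On $\Lambda^+_k$ we apply
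(b) to the successor $(s\cat k,c_j^+,w_j,\Lambda_k^+)$, whose label has some rank
$\beta<\alpha$. It shows that the endpoints of $\mu|_{\Lambda_k^+}$ are related by
$K_\beta(M_T)^{\rm tr}\subseteq S_\alpha(M_T)$. The remaining pieces of $\mu$ are
causal curves in $M_T$. Since $S_\alpha(M_T)$ is transitive, (a) follows.

(b) The points $\lambda(x_i)$ lie in $M_T$ by Lemma~\ref{lem:free}. Since
$du\neq0$ and $c_j^+\to c$, there are points of level $c_j^+$ converging to
$\lambda(x_0)$. For large $j$, the generators $\mu_j$ through these points are
defined on $[x_0,x_1]$, and they converge to $\lambda$ there. By (a), the pair
$(\lambda(x_0),\lambda(x_1))$ is a limit of pairs in $S_\alpha(M_T)$.
\end{proof}

\begin{proposition}\label{prop:upper}
If $\rho(T)=\alpha<\infty$, then $K_\alpha(M_T)$ has a cycle of length $m$.
\end{proposition}

\begin{proof}
Let $d_i$ be the midpoint of $\Delta_i$. The points $\gamma(d_i)$ are distinct and
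lie in $M_T$. We show that $(\gamma(d_i),\gamma(d_{i+1}))\in K_\alpha(M_T)$, with
indices modulo $m$.

Choose $e,e'\in(-a,a)$, with $e$ slightly after $\Delta_i$ and $e'$ slightly before
$\Delta_{i+1}$. The arc of $\gamma$ from $\gamma(e)$ to $\gamma(e')$ lies in $M_T$.
Take short timelike curves in $M_T$ through these two points. Let
$c_j^\pm=\pm2^{-j-1}w_*$. For large $j$, the first curve contains a point $q_j$
before $\gamma(e)$ with $u(q_j)=c_j^-$, and the second contains a point $q_j'$
after $\gamma(e')$ with $u(q_j')=c_j^+$. Moreover $q_j\to\gamma(e)$ and
$q_j'\to\gamma(e')$. Hence the generators $\mu_j$ and $\mu_j'$ through $q_j$ and
$q_j'$ converge to $\gamma$ on compact subintervals of $(-a,a)$. For large $j$,
consider the sequence
\[
\mu_j(d_i),\quad \mu_j(\max\Delta_i),\quad q_j,\quad \gamma(e),\quad \gamma(e'),
\quad q_j',\quad \mu_j'(\min\Delta_{i+1}),\quad \mu_j'(d_{i+1}).
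\]
Its first and last steps belong to $S_\alpha(M_T)$ by Lemma~\ref{lem:pass}(a), and
the other steps belong to $J(M_T)$. So
$(\mu_j(d_i),\mu_j'(d_{i+1}))\in S_\alpha(M_T)$. Now let $j\to\infty$.
\end{proof}

\subsection{Exclusion of cycles}

To show that there are no earlier or shorter cycles, we represent pairs in
$K_\alpha(M_T)$ by curves that are allowed to touch the removed set.

Fix a Riemannian metric on $N$. Since $\overline V$ is compact, there is $L>0$ such
that $|X|\leq L\,d\theta(X)$ for all future-directed causal vectors $X$ over
$\overline V$. A \textbf{track} is an $L$-Lipschitz map
$\sigma:[x,x']\to\overline{M_T}$, with $x\le x'$ and the closure taken in $N$, such
that
\begin{itemize}
\item the endpoints $\sigma(x)$ and $\sigma(x')$ belong to $M_T$;
\item $\theta(\sigma(y))=y \bmod 1$ for all $y\in[x,x']$;
\item $u\circ\sigma$ is nondecreasing on $[x,x']\cap[k-a,k+a]$ for every $k\in\Z$.
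\end{itemize}
Its \textbf{duration} is $x'-x$. We identify tracks that differ by an integer shift
of the parameter. Causal curves in $M_T$, parametrized by $\theta$, are tracks. So
are points of $M_T$, and so are concatenations of tracks. We write
$\sigma_i\to\sigma$ if, after shifts, the endpoints of the domains converge and the
maps, extended by constants to $\R$, converge uniformly.

Let $\cS_\alpha$ consist of the points of $M_T$, the causal curves in $M_T$, and
the finite concatenations of members of $\cK_\beta$ with $\beta<\alpha$. Let
$\cK_\alpha$ consist of the tracks that are limits of sequences in $\cS_\alpha$. In
particular $\cS_\alpha\subseteq\cK_\alpha$.

Let $G=(s,c,w,\Lambda)\in\cG_T$. A track $\sigma$ \textbf{crosses} $G$ if, after a
shift, $\Lambda$ lies in the interior of its domain and $|u\circ\sigma-c|<2w$ on
$\Lambda$. It \textbf{follows the axis} of $G$ if, after a shift, $\Lambda^+$ lies
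in the interior of its domain and $u\circ\sigma=c$ on $\Lambda^+$. Crossing is an
open condition: if $\sigma$ crosses $G$ and $\sigma_i\to\sigma$, then $\sigma_i$
crosses $G$ for large $i$.

\begin{lemma}\label{lem:corridor}
Fix a sign. Suppose that a track $\sigma$ is defined on $\Lambda^\pm$ and that
$|u\circ\sigma-c|<2w$ there. Then $u(\sigma(\Lambda^\pm))$ either equals $\{c\}$ or
is contained in $\overline{C_j^\pm}$ for one $j$.
\end{lemma}

\begin{proof}
Let $x$ be interior to $\Lambda^\pm$. If $p\in M_T$ is close to $\sigma(x)$, then
$(u(p),\theta(p))$ lies in $[c-2w,c+2w]\times\Lambda^\pm$ and not in $W(G)$, so
$u(p)\in\bigcup_jC_j^\pm$. Since $\sigma(x)\in\overline{M_T}$, it follows by
continuity that the connected set $u(\sigma(\Lambda^\pm))$ is contained in
$\{c\}\cup\bigcup_j\overline{C_j^\pm}$. The components of this union are $\{c\}$
and the intervals $\overline{C_j^\pm}$.
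\end{proof}

The following lemma is the main step.

\begin{lemma}\label{lem:block}
Let $\alpha<\omega_1$ and $G=(s,c,w,\Lambda)\in\cG_T$.
\begin{enumerate}
\item[(a)] If $\rho_T(s)\geq\alpha$, no track in $\cS_\alpha$ follows the axis of $G$.
\item[(b)] If $\rho_T(s)\geq\alpha$, no track in $\cK_\alpha$ crosses $G$.
\item[(c)] If $\rho_T(s)>\alpha$, no track in $\cK_\alpha$ follows the axis of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $\alpha$. At each stage we prove the three statements in
order, each for all gates at once.

(a) Suppose that $\sigma\in\cS_\alpha$ follows the axis. Since
$\{c\}\times\Lambda^+\subseteq W(G)$, the set $\sigma(\Lambda^+)$ misses $M_T$. So
$\sigma$ must be a concatenation of tracks from $\cK_\beta$, for some
$\beta<\alpha$. The endpoints of these tracks lie in $M_T$, so none of them occurs
at a parameter in $\Lambda^+$. Hence a single one of these tracks follows the axis.
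As $\rho_T(s)>\beta$, this contradicts (c) at stage $\beta$.

(b) Crossing is open, so it is enough to consider $\sigma\in\cS_\alpha$. If
$\sigma$ crosses $G$, then Lemma~\ref{lem:corridor} gives $u\circ\sigma\geq c$ on
$\Lambda^+$ and $u\circ\sigma\leq c$ on $\Lambda^-$. But $\Lambda^+$ comes before
$\Lambda^-$, and $u\circ\sigma$ is nondecreasing on $\Lambda$. Therefore
$u\circ\sigma=c$ on $\Lambda^+$, contrary to (a).

(c) By \eqref{eq:rank} there is $k$ with $s\cat k\in T$ and
$\rho_T(s\cat k)\geq\alpha$. Suppose that $\sigma$ follows the axis and that
$\sigma_i\to\sigma$, with $\sigma_i\in\cS_\alpha$. For large $i$, the interval
$\Lambda^+$ is interior to the domain of $\sigma_i$, and $u\circ\sigma_i\to c$
uniformly on it. By (a) and Lemma~\ref{lem:corridor},
$u(\sigma_i(\Lambda^+))\subseteq\overline{C_{j(i)}^+}$ for some $j(i)$, and
necessarily $j(i)\to\infty$. Once $j(i)>k$, the track $\sigma_i$ crosses the gate
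$(s\cat k,c^+_{j(i)},w_{j(i)},\Lambda_k^+)\in\cG_T$. This contradicts (b).
\end{proof}

\begin{proposition}\label{prop:type}
If $\rho(T)=\alpha<\infty$, then $M_T$ has type $(\alpha,m)$. If $\rho(T)=\infty$,
then every component of $M_T$ is stably causal.
\end{proposition}

\begin{proof}
Let $\beta\leq\rho(T)$ be a countable ordinal. Since $|u|<w_*$ on $B$, a track
crosses a root as soon as the interior of its domain contains an integer translate
of some $\Delta_i$. By Lemma~\ref{lem:block}(b),
\begin{equation}\label{eq:short}
\text{every track in $\cK_\beta$ has duration less than $2$.}
\end{equation}
We claim that
\begin{equation}\label{eq:joined}
\text{every pair in $K_\beta(M_T)$ is joined by a track in $\cK_\beta$.}
\end{equation}
Indeed, if this holds below $\beta$, then every pair in $S_\beta(M_T)$ is joined by
a track in $\cS_\beta$. Take a sequence of such pairs converging in $M_T^2$. By
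\eqref{eq:short} and the Arzel\`a--Ascoli theorem, a subsequence of the
corresponding tracks converges. Its limit is a track in $\cK_\beta$ that joins the
limit pair.

Now let $p_1,\dots,p_\ell$ be a cycle in $K_\beta(M_T)$. Join consecutive points by
tracks in $\cK_\beta$, and let $\sigma$ be their concatenation. It is closed and
nonconstant, so its duration is a positive integer. Running through $\sigma$ twice
gives a track in $\cS_{\beta+1}$ of duration at least $2$. By \eqref{eq:short} we
cannot have $\beta+1\leq\rho(T)$. Hence $\beta=\rho(T)$.

Furthermore, each $\Delta_i$ contains one of the values $\theta(p_k)$. Otherwise,
in the periodic extension of $\sigma$, the interval $\Delta_i$ would be interior to
the domain of one of the $\ell$ tracks. That track would cross a root, contrary to
Lemma~\ref{lem:block}(b). The $\Delta_i$ are disjoint, so $\ell\geq m$.

Together with Proposition~\ref{prop:upper}, this proves the first statement. If
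$\rho(T)=\infty$, we have shown that no $K_\beta(M_T)$ has a cycle, and
Theorem~\ref{thm:stable} gives the second.
\end{proof}

\begin{theorem}\label{thm:regions}
Let $N$ be a spacetime with a closed causal curve. For every countable ordinal
$\alpha$ and every $m\geq2$, some connected open subset of $N$ has type
$(\alpha,m)$. Moreover, $\SC(N)$ is complete analytic.
\end{theorem}

\begin{proof}
Take a tube from Lemma~\ref{lem:tube} and a tree with $\rho(T)=\alpha$. By
Proposition~\ref{prop:type}, the component of $M_T$ that contains a
$K_\alpha$-cycle of length $m$ has type $(\alpha,m)$. By the same proposition and
Lemma~\ref{lem:borel}, $T\mapsto M_T$ is a Borel reduction of the ill-founded trees
to $\SC(N)$, which is analytic by Proposition~\ref{prop:analytic}.
\end{proof}

\begin{corollary}\label{cor:minkowski}
For every $n\geq2$ and every countable ordinal $\alpha$, there is a connected open
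subset of $n$-dimensional Minkowski spacetime in which $K_\alpha\neq K^+$.
\end{corollary}

\begin{proof}
Write the Minkowski metric as $-du\,dv+|dz|^2$, and let $N$ be its quotient by
$v\mapsto v+1$. The functions $u$ and $\theta=u+v \bmod 1$ give a tube around
$\gamma=\{u=0,z=0\}$. Take $m=2$ and $\rho(T)=\alpha+1$. The set
$M=M_T\setminus\theta^{-1}(1/2)$ lifts isometrically to the slab $|u+v|<1/2$.

Let $x_0$ and $x_1$ be the left endpoint and the midpoint of $\Delta_1$. The proof
of Lemma~\ref{lem:pass} takes place inside the band, so
$(\gamma(x_0),\gamma(x_1))\in K_{\alpha+1}(M)$. Suppose that this pair belongs to
$K_\alpha(M)\subseteq K_\alpha(M_T)$. By \eqref{eq:joined} it is joined by a track
in $\cK_\alpha$, with domain $[x_0,x_1+k]$ for some $k\in\N$. This track does not
cross the second root, so $k=0$. As $u$ vanishes at both ends, the track follows
the axis of the first root, contrary to Lemma~\ref{lem:block}(c). The component of
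$M$ that contains the pair is the required set.
\end{proof}

\section{Complexity of stably causal metrics on $\R^n$}\label{sec:vacuum}

We now enlarge $M_T$ to an open set diffeomorphic to $\R^n$, without changing its
cycles. We choose $\gamma$ on the future boundary of a region with a temporal
function. Everything that we add lies in that region, so Lemma~\ref{lem:past}
applies.

For $n\geq3$ we use cylindrical coordinates $y=(r,\varphi,z)$ on
$\R^{n-1}=\R^2\times\R^{n-3}$, with $\varphi\in\R/\Z$. Let $\Gamma$ be the circle
$\{r=1,z=0\}$.

\begin{definition}
A \textbf{horizon model} is a spacetime $N=(-1,1)\times\R^{n-1}$, with coordinates
$(t,y)$, such that $t$ is temporal on $\{t<0\}$ and $\gamma=\{0\}\times\Gamma$,
oriented by increasing $\varphi$, is a causal curve.
\end{definition}

\begin{lemma}\label{lem:models}
There is a horizon model in every dimension $n\geq3$, and a Ricci-flat one in every
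dimension $n\geq4$.
\end{lemma}

\begin{proof}
Let $\omega:N\to[0,\pi/4]$ be smooth, zero near $\{r=0\}$, and equal to $\pi/4$
exactly on $\gamma$. Let $e_\varphi$ be the Euclidean unit vector in the direction
of $\partial_\varphi$, and put $X=\cos\omega\,\partial_t+\sin\omega\,e_\varphi$.
Define $g(Y,Y)=|Y|^2-2\langle X,Y\rangle^2$, time-oriented by $X$. The
future-directed causal vectors are those at Euclidean angle at most $\pi/4$ from
$X$. So $t$ is temporal off $\gamma$, and $\gamma$ is causal.

For $n=4$ we use the Taub--NUT metric with mass $0$ and NUT parameter $1$, extended
across its horizons \cite[Section 5.8]{HE}. This is the Ricci-flat metric on
$\R\times S^3$ given by
\[
g=4U(\tau)\,\eta^2-4\,\eta\,d\tau+(1+\tau^2)\,g_{S^2},\qquad
U(\tau)=\frac{1-\tau^2}{1+\tau^2}.
\]
Here $\eta=d\psi+\cos\vartheta\,d\phi$ and
$g_{S^2}=d\vartheta^2+\sin^2\vartheta\,d\phi^2$ in Euler angles on $S^3$. We have
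$g(\nabla\tau,\nabla\tau)=-U$, so we may choose the time orientation to make $\tau$
temporal on $\{|\tau|<1\}$. The Hopf fibers in $\{\tau=1\}$ are closed null curves.

Choose one fiber, and remove from $S^3$ a point not on it. Stereographic
projection, followed by a similarity, identifies the rest of $S^3$ with $\R^3$ and
the future-oriented fiber with $\Gamma$. Put $t=\tau-1\in(-1,1)$. For $n>4$, take
the product with Euclidean $\R^{n-4}$.
\end{proof}

Fix a horizon model $(N,g)$. We need a tube whose two functions extend globally and
are constant in the radial direction.

\begin{lemma}\label{lem:coordinates}
There are numbers $\delta_0>\delta>0$, $\kappa>0$ and $a>0$, and an open embedding
\[
(-\delta_0,\delta_0)\times\R^{n-1}\longrightarrow N,\qquad
(u,y)\longmapsto(H(u,y),y),
\]
with the following property. In the coordinates $(u,r,\varphi,z)$ on its image, the
set $V=\{|u|<\delta,\ t>-\delta\}$ is contained in $\{r>1/2\}$, and
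$(V,a,\theta,u)$ is a tube around $\gamma$, where $\theta=\varphi+\kappa u$.
\end{lemma}

\begin{proof}
By continuity, $-\nabla t$ is future-directed and causal on $\{t\leq0\}$. It is
orthogonal to the causal curve $\gamma$, so along $\gamma$ it is null and tangent
to $\gamma$. The restriction of $g(\nabla t,\nabla t)$ to $\{t=0\}$ thus attains
its maximum on $\gamma$. Consequently
$\nabla_{\nabla t}\nabla t=\frac12\nabla\big(g(\nabla t,\nabla t)\big)$ is a
multiple of $\nabla t$ along $\gamma$. So $\gamma$ is a null geodesic, up to
parametrization.

Let $p_0=(0,y_0)$ be the point of $\gamma$ with $\varphi=0$. Let $u_0$ and
$q\in\gamma$ be given by Lemma~\ref{lem:optical}. A past-directed null geodesic
from $q$ that is not tangent to $\gamma$ has $dt<0$ at $q$. It therefore enters
$\{t<0\}$ at once, and it stays there because $t$ is temporal on that set. Hence
$\{u_0=0\}\subseteq\{t<0\}\cup\gamma$.

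At $p_0$, the form $du_0$ is a positive multiple of $dt$. So near $p_0$ the level
set $\{u_0=u\}$ is a graph $t=H_0(u,y)$. Here $H_0$ is defined for
$|u|<\delta_0<1/4$ and for $y$ in a neighborhood $Y$ of $y_0$. It satisfies
$\partial_uH_0>0$ and $H_0(0,y)\leq0$, with equality exactly when $y\in\Gamma$.

Choose a smooth $h:\R^{n-1}\to[0,1/2]$ that vanishes exactly on $\Gamma$ and equals
$1/2$ outside a compact set. Choose a smooth $\chi:\R^{n-1}\to[0,1]$ that has
compact support in $Y$ and equals $1$ near $y_0$. Put
\[
H(u,y)=\chi(y)H_0(u,y)+(1-\chi(y))(u-h(y)).
\]
Then $\partial_uH>0$, so we get an open embedding. The coordinate $u$ agrees with
$u_0$ near $p_0$. Also $H(0,y)\leq0$, with equality exactly on $\Gamma$. It follows
that $u=0$ on $\gamma$, and that $du$ is a positive multiple of $dt$ at the points
of $\gamma$.

At those points, $du$ is nonnegative on future-directed causal vectors, and it
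vanishes only on the direction of $\gamma$, where $d\varphi>0$. By compactness,
$\theta=\varphi+\kappa u$ is temporal near $\gamma$ when $\kappa$ is large.

Finally, the sets $\{|u|\leq\delta,\ t\geq-\delta\}$ are compact for
$\delta<\delta_0$, and they decrease to $\gamma$ as $\delta\to0$. So for small
$\delta$ and $a$, the set $\overline V$ lies in $\{r>1/2\}$ and in the region where
$\theta$ is temporal, and the band lies in the region where $u=u_0$.
\end{proof}

Apply the construction of Section~\ref{sec:regions} to this tube. Let
$N_0=\{|u|<\delta\}$, which is diffeomorphic to $\R^n$, and define
\[
E_T=\{p\in N_0: r(p)\geq1/2,\ \theta(p)\in[-a,a],\ (u(p),\theta(p))\in Z_T\},
\qquad \widehat M_T=N_0\setminus E_T.
\]
The set $E_T$ is closed in $N_0$. Since $u$ and $\theta$ do not depend on $r$, it
is a union of half-lines $\{r\geq1/2\}$ along which $(u,\varphi,z)$ is constant.
Moreover,
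\begin{equation}\label{eq:top}
\widehat M_T\cap\{t>-\delta\}=M_T.
\end{equation}

\begin{lemma}\label{lem:diffeo}
There are diffeomorphisms $\Psi_T:N_0\to\widehat M_T$ such that the metric
$\Psi_T^*g$ is a Borel function of $T$.
\end{lemma}

\begin{proof}
Fix smooth, compactly supported functions $\chi_i\geq0$ on $N_0$ such that, for
every point and every neighborhood of it, some $\chi_i$ is positive at the point
and supported in the neighborhood. Scale them so that $\sum\chi_i\leq1$ and the sum
converges absolutely and uniformly with all derivatives. Let $b=b(r)$ be smooth
with values in $[0,1]$, equal to $1$ for $r\leq1/3$ and to $0$ for $r\geq2/5$. Put
\[
f_T=b+(1-b)\sum_{i\,:\ \operatorname{supp}\chi_i\cap E_T=\emptyset}\chi_i .
\]
Then $0\leq f_T\leq1$, the zero set of $f_T$ is $E_T$, and $f_T=1$ for $r\leq1/3$.
By Lemma~\ref{lem:borel}, $T\mapsto f_T$ is a Borel map into $C^\infty(N_0)$.

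In the coordinates $(u,r,\varphi,z)$, the vector field $f_T\,r\partial_r$ is smooth
and complete on $N_0$. Let $\Phi_T^x$ be its flow, and for $r>0$ put
\[
\Psi_T(u,r,\varphi,z)=\Phi_T^{\log(4r)}(u,1/4,\varphi,z).
\]
This map is the identity for $r\leq1/3$, so it extends smoothly to $r=0$. It
preserves $(u,\varphi,z)$ and has positive derivative along each radial half-line.
The image of such a half-line is the whole half-line if it misses $E_T$, and is its
part $\{r<1/2\}$ otherwise. Hence $\Psi_T$ is a diffeomorphism onto $\widehat M_T$.
Flows depend continuously on their vector fields in the topology of $C^\infty$
convergence on compact sets. So $\Psi_T^*g$ depends continuously on $f_T$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\cX=\Lor(\R^n)$ with $n\geq3$, or $\cX=\Vac(\R^n)$ with $n\geq4$. For every
countable ordinal $\alpha$ and every $m\geq2$, some metric in $\cX$ has type
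$(\alpha,m)$. Moreover, the stably causal metrics form a complete analytic subset
of $\cX$.
\end{theorem}

\begin{proof}
Take a horizon model from Lemma~\ref{lem:models}, Ricci-flat in the second case.
Identify $N_0$ with $\R^n$ by a fixed diffeomorphism, and let
$g_T=\Psi_T^*g\in\cX$. Then $(\R^n,g_T)$ is isometric to $\widehat M_T$. By
\eqref{eq:top} and Lemma~\ref{lem:past}, the relations $K_\beta(\widehat M_T)$ and
$K_\beta(M_T)$ have the same cycles for every $\beta$.

By Proposition~\ref{prop:type} and Theorem~\ref{thm:stable}, the metric $g_T$ has
type $(\rho(T),m)$ if $\rho(T)<\infty$, and is stably causal if $\rho(T)=\infty$.
This gives all the types. By Lemma~\ref{lem:diffeo}, it also shows that
$T\mapsto g_T$ is a Borel reduction of the ill-founded trees to the set of stably
causal metrics in $\cX$. That set is analytic by Proposition~\ref{prop:analytic}.
\end{proof}

\begin{corollary}\label{cor:time}
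Let $\cX$ be as in Theorem~\ref{thm:main}. There is no Borel map
$F:\cX\to C(\R^n)$ such that $F(g)$ is a time function for $g$ whenever $g$ is
stably causal.
\end{corollary}

\begin{proof}
Let $P$ be the set of pairs $(g,f)$ such that $f$ is a time function for $g$. A
pair belongs to $P$ if and only if
\[
\big(f(\sigma_1(1))-f(\sigma_1(0))\big)\big(f(\sigma_2(1))-f(\sigma_2(0))\big)>0
\]
for every continuous $g$-timelike vector field $X$ and all smooth curves
$\sigma_1,\sigma_2:[0,1]\to\R^n$ with $g(\sigma_i',\sigma_i')\leq0$ and
$g(\sigma_i',X)<0$. So $P$ is coanalytic. If $F$ existed, the set of stably causal
metrics would equal $\{g:(g,F(g))\in P\}$ by Theorem~\ref{thm:stable}. It would
then be coanalytic, contrary to Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
The length of the ladder is not caused by geodesic incompleteness. A spacetime in
which $K_0$ is antisymmetric is strongly causal \cite{MinI}, and every strongly
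causal spacetime is conformal to a causally geodesically complete one \cite{Beem}.
The type is a conformal invariant. So for $n\geq3$, every type other than $(0,2)$
is realized by a causally geodesically complete metric on $\R^n$. These metrics
need not be Ricci-flat.
\end{remark}

\section{Questions}\label{sec:questions}

Our Ricci-flat examples are extendible. On the other hand, a chronological
spacetime without lightlike lines is stably causal \cite{MinLines}. This suggests
that completeness, combined with the field equations, may shorten the ladder.

\begin{question}
Which types occur among geodesically complete Ricci-flat spacetimes?
\end{question}

If $N$ is stably causal, then $\SC(N)=\cO(N)$. If $N$ has a closed causal curve,
then $\SC(N)$ is complete analytic. We do not know what happens in between.

\begin{question}
For which spacetimes $N$ is $\SC(N)$ Borel?
\end{question}

The last question concerns a countable family of metrics, where only countably many
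types can occur.

\begin{question}
Which types occur among Lorentzian metrics on $\R^n$ whose components are
polynomials with rational coefficients? Is stable causality $\Sigma^1_1$-complete
for this family?
\end{question}

\begin{thebibliography}{99}

\bibitem{Auslander} J. Auslander, Generalized recurrence in dynamical systems,
\emph{Contributions to Differential Equations} 3 (1964), 65--74.

\bibitem{Beem} J. K. Beem, Conformal changes and geodesic completeness,
\emph{Comm. Math. Phys.} 49 (1976), 179--186.

\bibitem{BEE} J. K. Beem, P. E. Ehrlich and K. L. Easley,
\emph{Global Lorentzian Geometry}, second edition, Marcel Dekker, 1996.

\bibitem{BS} A. N. Bernal and M. S\'anchez, Smoothness of time functions and the
metric splitting of globally hyperbolic spacetimes,
\emph{Comm. Math. Phys.} 257 (2005), 43--50.

\bibitem{Carter} B. Carter, Causal structure in space-time,
\emph{Gen. Relativity Gravitation} 1 (1971), 349--391.

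\bibitem{DGR} U. B. Darji and F. Garc\'ia-Ramos, Local entropy theory and
descriptive complexity, arXiv preprint, 2021.

\bibitem{Hawking} S. W. Hawking, The existence of cosmic time functions,
\emph{Proc. Roy. Soc. London Ser. A} 308 (1968), 433--435.

\bibitem{HE} S. W. Hawking and G. F. R. Ellis,
\emph{The Large Scale Structure of Space-Time}, Cambridge University Press, 1973.

\bibitem{Kechris} A. S. Kechris, \emph{Classical Descriptive Set Theory},
Springer, 1995.

\bibitem{MinI} E. Minguzzi, The causal ladder and the strength of $K$-causality. I,
\emph{Classical Quantum Gravity} 25 (2008), 015009.

\bibitem{MinLines} E. Minguzzi, Chronological spacetimes without lightlike lines
are stably causal, \emph{Comm. Math. Phys.} 288 (2009), 801--819.

\bibitem{MinK} E. Minguzzi, $K$-causality coincides with stable causality,
\emph{Comm. Math. Phys.} 290 (2009), 239--248.

\bibitem{MinReview} E. Minguzzi, Lorentzian causality theory,
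\emph{Living Rev. Relativ.} 22 (2019), article 3.

\bibitem{Penrose} R. Penrose,
\emph{Techniques of Differential Topology in Relativity}, SIAM, 1972.

\bibitem{Seifert} H.-J. Seifert, The causal boundary of space-times,
\emph{Gen. Relativity Gravitation} 1 (1971), 247--259.

\bibitem{SW} R. D. Sorkin and E. Woolgar, A causal order for spacetimes with $C^0$
Lorentzian metrics: proof of compactness of the space of causal curves,
\emph{Classical Quantum Gravity} 13 (1996), 1971--1993.

\bibitem{Westrick} L. Westrick, Topological completely positive entropy is no
simpler in $\Z^2$-SFTs, arXiv preprint, 2019.

\bibitem{Woodhouse} N. M. J. Woodhouse, The differentiable and causal structures of
space-time, \emph{J. Math. Phys.} 14 (1973), 495--501.

\end{thebibliography}

\end{document}
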